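\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\pf}{\noindent\textbf{Proof} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lv}{{\circ}}

\begin{document}
\title{Counting planar graphs with maximum degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_D$ be the generating function of labelled planar graphs with maximum degree at most $D$, with one variable for each degree. We prove that $G_6$ is differentially algebraic. Hence the planar graphs with any given degree sequence of maximum degree at most six can be counted exactly in polynomial time. We also prove that $G_6$ is not D-finite, and that $G_D$ is not differentially algebraic when $D$ is large.
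\end{abstract}

\section{Introduction}

Two methods have shaped the theory of random planar graphs. Counting arguments, as in~\cite{msw}, give qualitative information, while precise results have come from the generating function, which was determined by Gim\'enez and Noy~\cite{gn}.

Dowden~\cite{dow} carried the first method over to the set $\mathcal{P}(n,d,D)$ of planar graphs on $\{1,\ldots,n\}$ whose degrees all lie between $d$ and $D$. He obtained growth constants, and decided which components and subgraphs are likely to occur in a uniformly random member $P_{n,d,D}$ of this set. The second method has been much harder to extend. Exact solutions have been published for cubic planar graphs~\cite{bklm} and for $4$-regular planar graphs~\cite{nrr,nrr2}, and in both cases the rooted connected graphs have an algebraic generating function. For \emph{maps}, which are embedded and may have loops and multiple edges, any degree bound can be handled~\cite{bdg}. The triangular maps of maximum degree six were counted by Engel and Smillie~\cite{es}, following Thurston~\cite{thu}. For graphs, we know of no published solution even in the $5$-regular case.

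Here we shall treat all planar graphs of maximum degree at most six. Let
\[
G_D(z_0,\ldots,z_D)=\sum_{n\ge0}\frac1{n!}\sum_{G\in\mathcal{P}(n,0,D)}\ \prod_{i=1}^n z_{\deg_G(i)} .
\]
Our main result is that $G_6$ is differentially algebraic (D-algebraic). In particular, $\sum_n|\mathcal{P}(n,d,D)|x^n/n!$ satisfies an algebraic differential equation whenever $D\le6$. It follows that these graphs can be counted in polynomial time, even with a prescribed degree sequence. We also prove two negative results about the multivariate series (see Table~\ref{table}). The first shows that the algebraic solutions known for smaller degrees have no analogue for $G_6$. The second shows that our theorem cannot hold for all $D$. We do not obtain an asymptotic formula for $|\mathcal{P}(n,d,6)|$, we do not write out the differential equations for $G_6$, and we leave the range $7\le D<D_0$ open.

\begin{table}[ht]
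\centering
\begin{tabular}{|l|l|}
\hline
$D\le6$ & $G_D$ is D-algebraic (Theorem~\ref{main}) \\
 & its coefficients take polynomial time (Corollary~\ref{poly}) \\
$D\ge6$ & $G_D$ is not D-finite (Theorem~\ref{notfinite}) \\
$D\ge D_0$ & $G_D$ is not D-algebraic (Theorem~\ref{notalg}) \\
\hline
\end{tabular}
\caption{The nature of $G_D$. Here $D_0$ is an absolute constant.}\label{table}
\end{table}

The usual route from maps to graphs replaces edges by networks. This changes the degrees at both ends of an edge, so we need to count maps in which an edge may add $i$ to the degree of one end and $j$ to the other, with an arbitrary weight $e_{ij}$. Neighbouring vertices then interact. Our key step shows that, for maximum degree six, this interaction can be removed by a change of variables. The price is to allow dangling half-edges and to give special weights to faces of degree one and two.

After some preliminaries in Section~\ref{dalg}, we therefore study maps with weights on vertices, edges and faces in Sections~\ref{hyper} and~\ref{branch}. The key step is in Section~\ref{edges}. We pass to graphs in Section~\ref{graphs}, and prove the negative results in Section~\ref{obs}.

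\section{Differential Algebraicity}\label{dalg}

We begin with some standard facts.

\begin{Definition}
A formal power series, or a holomorphic function on a connected open set, in finitely many variables is \emph{D-algebraic} if the algebra generated by it and all its partial derivatives has finite transcendence degree over $\C$.
\end{Definition}

\begin{Lemma}\label{closure}
The class of holomorphic D-algebraic functions contains the rational functions, $\exp$ and $\log$. It is closed under analytic continuation, composition, and the inverse and implicit function theorems. A function whose first partial derivatives are all D-algebraic is D-algebraic.
\end{Lemma}
\pf
Polynomial relations among derivatives survive continuation and substitution. The derivatives of $f\circ g$ are polynomials in the $(\partial^\alpha f)\circ g$ and the derivatives of $g$. Those of $g^{-1}$ are rational in the $(\partial^\alpha g)\circ g^{-1}$, and implicit functions reduce to inverses. The remaining claims are immediate.
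\done

Composition includes arithmetic operations and fixing the value of a variable. We shall use Lemma~\ref{closure} without comment. The next argument goes back to Hurwitz.

\begin{Lemma}\label{alg}
Let $f$ be a D-algebraic power series, with homogeneous parts $f_n$. If the coefficients of $n!f_n$ are integers with $n^{O(1)}$ digits, then $f_n$ can be computed in time $n^{O(1)}$.
\end{Lemma}
\pf
Let $\vartheta=\sum z_k\,\partial/\partial z_k$. Choose a non-zero polynomial $E$ over $\mathbf{Q}$, of least degree, with $E(f,\vartheta f,\ldots,\vartheta^rf)=0$. Let $E_0,\ldots,E_r$ be its partial derivatives at the same point. By minimality, these series are not all zero. Let $j$ be the least degree of a term in any of them, and let $p(n)$ be the part of degree $j$ of $\sum_i n^iE_i$. Then $p(n)\ne0$ for large $n$. If $n>j$ and we substitute $f_0+\cdots+f_{n-1}$ for $f$ in $E$, Taylor's formula shows that the part of degree $n+j$ is $-p(n)f_n$. So, apart from finitely many initial terms, each $f_n$ is found from its predecessors by arithmetic on polynomials of polynomial size.
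\done

\section{Hypermaps}\label{hyper}

In this section and the next we shall solve an auxiliary problem. Maps with weights on both vertices and faces were analysed in physics by Kazakov, Staudacher and Wynter~\cite{ksw}, and Lemma~\ref{roots} is a combinatorial counterpart of their equations. The matrices below are a planar form of the Jucys--Murphy elements, as in~\cite{ns}. Different equations, valid in all genera, are given in~\cite{bd}. We prove everything that we need.

A \emph{hypermap} on $n$ darts is a transitive triple of permutations with $\sigma_1\sigma_2\sigma_3=1$. The three permutations have at most $n+2$ cycles in total, and the hypermap is \emph{planar} if equality holds. Give weight $s$ to each dart and $p_{i,a}$ to each cycle of $\sigma_i$ of length $a$. Let $Z$ be the exponential generating function of planar hypermaps, and put
\[
m_{i,a}=a\frac{\partial Z}{\partial p_{i,a}},\qquad
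P_i(w)=\sum_{a\ge1}p_{i,a}w^a,\qquad
L_i(w)=P_i(w)+\sum_{a\ge1}m_{i,a}w^{-a}.
\]
Let $\Lambda_i$ be the matrix whose $(j,k)$ entry is $[w^{k-j}]L_i$, for $j,k\ge1$. Let $T_{jkl}$ count, up to isomorphism, the planar hypermaps with a root dart whose three cycles have lengths $j,k,l$, these three cycles being left unweighted. Thus
\begin{equation}\label{mT}
m_{3,l}=\sum_{j,k}p_{1,j}\,p_{2,k}\,T_{jkl},\qquad T_{11l}=s\,\delta_{l1},
\end{equation}
and similarly with the indices rotated.

\begin{Lemma}\label{worm}
If $\Lambda_i$ acts on the $i$th index of $T$, then $\Lambda_1T=\Lambda_2T=\Lambda_3T$.
\end{Lemma}
\pf
Consider transitive quadruples with $\sigma_1\tau\sigma_2\sigma_3=1$, on $n$ darts with root $x$, in which $\tau$ is a transposition $(x\,y)$ and the $\sigma_i$ have $n+3$ cycles in total. Count those whose root cycles have lengths $j,k,l$, with weights as for $T$.

Form the triple $(\sigma_1\tau,\sigma_2,\sigma_3)$. If $y$ lies in a non-root cycle of $\sigma_1$, of length $a$, then two cycles merge, and we get a planar hypermap with root lengths $j+a,k,l$. Otherwise the root cycle splits, and $y$ falls in a cycle of some length $a<j$. There are then $n+4$ cycles, so the triple consists of two planar hypermaps, rooted at $x$ and at $y$. Each operation can be reversed in exactly one way. The count is therefore
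\[
\sum_{a\ge1}p_{1,a}T_{j+a,k,l}+\sum_{a<j}m_{1,a}T_{j-a,k,l}=(\Lambda_1T)_{jkl}.
\]
Using $(\sigma_1,\tau\sigma_2,\sigma_3)$ instead gives $(\Lambda_2T)_{jkl}$. Cyclic symmetry gives the other equality.
\done

From now on, $P_1$ and $P_2$ are polynomials of degrees $6$ and $2$, and
\[
P_3(w)=p_{3,1}w+p_{3,2}w^2+\frac{p_{3,3}w^3}{1-\theta w}.
\]
With $s$, this makes $13$ parameters. As rational functions, the $P_i$ have degrees $(r_1,r_2,r_3)=(6,2,3)$, and it will be essential that $\sum1/r_i=1$.

We first take $s=1$ and $P_i(w)=\epsilon^{-1}Q_i(\epsilon w)$, where $Q_i(w)=w+\cdots$ is fixed and $\epsilon$ is small. A hypermap on $n\ge a$ darts contributes to $m_{i,a}$ with a factor $\epsilon^{2n-1-a}$, and there are at most $8^n$ rooted planar hypermaps on $n$ darts~\cite{tut}. Hence $m_{i,a}=O(\epsilon^{a-1})$, and $L_i-P_i\to1/w$ uniformly on $|w|\ge1/10$ as $\epsilon\to0$. In particular, $L_i$ is close to $w+1/w$ on the annulus $1/10\le|w|\le10$. For $|u|<5$, the equation $L_i(w)=u$ has two roots $w_i^{\pm}$ in this annulus. If also $|u|\ge3$, we may label them so that $|w_i^-|<1<|w_i^+|$.

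\begin{Lemma}\label{roots}
For small $\epsilon$, the function
\[
Y(u)=\exp\Bigl(-\frac1{2\pi\mathrm{i}}\oint_{|w|=1}\log(u-L_i(w))\frac{dw}w\Bigr)\qquad(|u|\ge3)
\]
does not depend on $i$. For $3\le|u|<5$ we have
\begin{equation}\label{saddle}
w_1^+w_2^+w_3^-\,Y=s.
\end{equation}
\end{Lemma}
\pf
We drop the index $i$ for the moment. Splitting the Laurent series of $\log(u-L)$ gives $u-L=B_+B_-/Y$. Here $B_+$ and $B_-$ are holomorphic and non-zero on $|w|\le1$ and $|w|\ge1$ respectively, and $B_+(0)=B_-(\infty)=1$. Write $Y/B_-=\sum_{j\ge1}R_jw^{1-j}$, and let $\e_1,\e_2,\ldots$ be the unit column vectors. Comparing coefficients in $(u-L)Y/B_-=B_+$ gives
\begin{equation}\label{wh}
(u-\Lambda)R=\e_1,\qquad \sum_ap_aR_a=-[w]B_+ .
\end{equation}
The operator $\Lambda$ has norm less than $3$ on $\ell^2$, so $Y=R_1=\sum_n(\Lambda^n)_{11}u^{-n-1}$. By~(\ref{mT}), $(\Lambda_i^n)_{11}=(\Lambda_i^nT)_{111}$. The three actions on $T$ commute, so Lemma~\ref{worm} shows that this does not depend on $i$. This proves the first claim.

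Now let $3\le|u|<5$. Then $B_+$ extends to $|w|\le10$, with a zero at $w^+$. Put
\[
\bar B_+=B_+\frac{1-w/w^-}{1-w/w^+},\qquad
\bar B_-=B_-\frac{w-w^+}{w-w^-},\qquad \bar Y=Y\frac{w^+}{w^-}.
\]
Again $u-L=\bar B_+\bar B_-/\bar Y$. Expanding $\bar Y/\bar B_-$ on $|w|=10$ gives a sequence $\bar R$ which satisfies~(\ref{wh}) with $\bar B_+$ in place of $B_+$. Hence $\varphi=(R-\bar R)/(Y-\bar Y)$ satisfies
\[
\Lambda\varphi=u\varphi,\qquad\varphi_1=1,\qquad
\pi:=\sum_ap_a\varphi_a=\frac{1/w^+-1/w^-}{Y-\bar Y}=\frac1{Yw^+}.
\]
The same argument for $L(1/w)$ gives a sequence $\tilde\varphi$ with
\[
\Lambda^{\mathsf T}\tilde\varphi=u\tilde\varphi,\qquad\tilde\varphi_1=1,\qquad
\tilde\pi:=\sum_am_a\tilde\varphi_a=\frac{w^-}Y .
\]
Restoring the index $i$, we see that it remains to prove $\pi_1\pi_2=\tilde\pi_3$.

Both sides are holomorphic in $\epsilon$, so we may work modulo an arbitrary power $\epsilon^N$. Each $\Lambda_i$ then has finitely many non-zero diagonals, and modulo $\epsilon$ the equation $\Lambda_if=uf$ reads $f_{j+1}+f_{j-1}=uf_j$, with $f_0=0$. Solving one power of $\epsilon$ at a time, we see that in any module over $\C[u,\epsilon]/(\epsilon^N)$ this equation has exactly one solution with a given $f_1$. It follows that $\varphi_{i,j}$ is a polynomial in $u$ modulo $\epsilon^N$, and that the solution is always $f_j=\varphi_{i,j}(u)f_1$. The same holds for $\Lambda_i^{\mathsf T}$ and $\tilde\varphi_{i,j}$.

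Apply this to the module of column vectors, with $u$ acting as $\Lambda_3$. By Lemma~\ref{worm},
\[
(T_{jkl})_{l\ge1}=\varphi_{1,j}(\Lambda_3)\,\varphi_{2,k}(\Lambda_3)\,\e_1 .
\]
So~(\ref{mT}) gives $(m_{3,l})_{l\ge1}=(\pi_1\pi_2)(\Lambda_3)\e_1$. On the other hand, the sequence $f_j=\e_j$ satisfies $\Lambda_3^{\mathsf T}f=uf$. So $\e_j=\tilde\varphi_{3,j}(\Lambda_3)\e_1$, and $(m_{3,l})_{l\ge1}=\tilde\pi_3(\Lambda_3)\e_1$. The vectors $\Lambda_3^n\e_1$ are linearly independent modulo $\epsilon$, and hence $\pi_1\pi_2=\tilde\pi_3$.
\done

There are two kinds of scaling. Replacing one $P_i(w)$ by $P_i(kw)$, and $s$ by $s/k$, replaces $L_i(w)$ by $L_i(kw)$. Replacing every $P_i$ by $\lambda P_i$, and $s$ by $s/\lambda$, multiplies every $L_i$ by $\lambda$. Both preserve~(\ref{saddle}). Thus Lemma~\ref{roots} holds on a neighbourhood of our point in the full $13$-dimensional parameter space.

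\section{Branch Points}\label{branch}

We shall now continue the roots of $L_i(w)=u$ analytically in $u$. Their logarithms are transformed by reflections, as in the work of Nekrasov and Pestun~\cite{np}. Taking the branch points as coordinates then leads to the classical Darboux--Egorov equations (see~\cite{dub}).

Choose the $Q_i$ generically. Away from their poles, they then have $5$, $1$ and $3$ simple critical points, with nine distinct non-zero critical values. Fix a small $\epsilon$, and let the $13$ parameters vary near the resulting point. We add a fourteenth parameter $\beta$, near $0$, by replacing each $L_i$ with $L_i+\beta$. This merely translates $u$.

For $|u|\ge3$, the argument principle shows that $L_i(w)=u$ has exactly $r_i$ roots $w_{i,k}$ in $|w|>1$. We label them at $u=4$ so that $w_{i,1}=w_i^+$. Put $\eta=-\log Y$. Taking residues outside the unit circle gives
\[
\eta'(u)=\frac1{2\pi\mathrm{i}}\oint\frac{dw}{w(u-L_i(w))}=\sum_k\frac{d}{du}\log w_{i,k}.
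\]
We may therefore write
\begin{equation}\label{xi}
\log w_{i,k}=\xi_{i,k}+\eta/r_i+\kappa_i,\qquad \sum_k\xi_{i,k}=0,
\end{equation}
where $\kappa_i$ does not depend on $u$. Let $\ell=(\xi,\eta)$. Let $\mathcal{E}$ be the Euclidean space of real vectors in $\mathbf{R}^6\oplus\mathbf{R}^2\oplus\mathbf{R}^3$ whose coordinates sum to zero in each block.

\begin{Lemma}\label{mono}
There are distinct points $b_1,\ldots,b_{11}$, holomorphic in the parameters, such that $\ell$ continues along every path avoiding them. For suitable loops around the $b_j$, generating the fundamental group, the $j$th loop acts by
\[
\ell\mapsto\ell-(\alpha_j\cdot\xi-c_j)\,\hat\alpha_j ,
\]
and the following hold.
\begin{itemize}
\item[(i)] $\alpha_j\in\mathcal{E}$ and $\alpha_j\cdot\alpha_j=2$. The vectors $\alpha_1,\ldots,\alpha_9$ span $\mathcal{E}$. We have $\hat\alpha_j=(\alpha_j,0)$ for $j\le9$, and $\hat\alpha_j=(\alpha_j,1)$ for $j=10,11$.
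\item[(ii)] $c_1,\ldots,c_9$ and $c_{10}-c_{11}$ do not depend on the parameters.
\item[(iii)] Where the loop approaches $b_j$, $\ell$ is holomorphic in $\sqrt{u-b_j}$ and the parameters. The coefficient of $\sqrt{u-b_j}$ is $q_j\hat\alpha_j$, with $q_j\ne0$.
\end{itemize}
\end{Lemma}
\pf
We treat the regions $|u|>3$ and $|u|<5$ in turn.

We have $|L_i|<3$ on $1\le|w|\le2$, and $L_i'$ is close to $1-w^{-2}$ on $|w|=2$. So $L_i$ has as many critical points in $|w|>2$ as $Q_i$ has altogether. Also $\epsilon L_i(w/\epsilon)$ is close to $Q_i(w)$ away from $w=0$. Hence the region $|u|>3$ contains exactly nine branch points, all simple and distinct. Each exchanges two roots of one $L_i$, and fixes $\eta$. This has the stated form, with $\alpha_j$ a difference of two unit vectors and $c_j\in2\pi\mathrm{i}\mathbf{Z}$. These transpositions generate the monodromy groups of the $Q_i$, which are transitive. So $\alpha_1,\ldots,\alpha_9$ span $\mathcal{E}$.

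In $|u|<5$, the roots $w_{i,k}$ with $k>1$ are holomorphic and non-zero, since $0$ is not a critical value of $Q_i$. By~(\ref{xi}), $\log w_i^+-\eta$ is holomorphic there too. The roots $w_i^\pm$ are exchanged at two simple branch points near $\pm2$. These are the singularities of $\eta$, so they are the same points $b_{10},b_{11}$ for all $i$. A loop around one of them subtracts the same quantity $\delta=\log(w_3^+/w_3^-)$ from $\eta$ and from each $\log w_i^+$. So it subtracts $\delta\,(\alpha,1)$ from $\ell$, where $\alpha$ is the projection to $\mathcal{E}$ of the sum of the first unit vectors of the three blocks. We have $\alpha\cdot\alpha=\sum(1-1/r_i)=2$. Finally, (\ref{saddle}), (\ref{xi}) and $\sum1/r_i=1$ give
\[
\delta\equiv\sum_i\log w_i^+-\eta-\log s=\alpha\cdot\xi+\sum_i\kappa_i-\log s\pmod{2\pi\mathrm{i}} .
\]
This identifies $c_{10}$ and $c_{11}$, and shows that they differ by a constant.

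Loops at $u=4$ within the two regions generate the fundamental group. Each returns an affine image of $\ell$, so the continuation can be repeated indefinitely.
\done

\begin{Lemma}\label{liouville}
Fix the parameters. Let $g(u)$ be a linear combination of derivatives of $\ell$, of positive order, with respect to the parameters. If $g$ is bounded near each $b_j$, then $g=0$.
\end{Lemma}
\pf
Write $g=(g_\xi,g_\eta)$. The $j$th loop acts by $g\mapsto g-(\alpha_j\cdot g_\xi-c_j')\hat\alpha_j$, where $c_j'=0$ for $j\le9$ and $c_{10}'=c_{11}'$. After multiplying $g$ by a non-zero constant, we may assume that $c_{10}'$ is real. The loops then act on $\operatorname{Im}g_\xi$ by orthogonal reflections. So $|\operatorname{Im}g_\xi|^2$ is a single-valued subharmonic function.

Near infinity, each $w_{i,k}$ is $u^{1/6}$, $u^{1/2}$ or $1$, times a non-vanishing holomorphic function of $u^{-1/6}$ and the parameters. Also $\eta=\log u+O(1/u)$. So $g_\xi$ is bounded there, and $g_\eta\to0$.

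A bounded subharmonic function on a finitely punctured sphere is constant. Taking its Laplacian shows that $g_\xi$ is constant. It is then fixed by every loop, so $g_\xi=0$ by~(i), and $c_{10}'=0$. Now $g_\eta$ is single-valued and bounded and vanishes at infinity, so it is zero as well.
\done

We can now complete the auxiliary problem.

\begin{Proposition}\label{hyperalg}
Each $m_{i,a}$ is a D-algebraic function of the $13$ parameters, throughout the domain of convergence of its power series.
\end{Proposition}
\pf
We claim that $b_1,\ldots,b_{11},\kappa_1,\kappa_2,\kappa_3$ are local coordinates on the $14$-dimensional parameter space. Suppose that a tangent vector annihilates them all. The corresponding derivative of $\ell$ is bounded near each $b_j$, so it vanishes. By~(\ref{xi}), so do the derivatives of the $w_{i,k}$, and hence those of the $L_i$. The vector therefore annihilates $\beta$ and the $P_i$, and also $s$, by~(\ref{saddle}). This proves the claim. In these coordinates, Lemma~\ref{liouville} gives $\partial\ell/\partial\kappa_i=0$, so $\ell$ is a function of $u$ and $b$ alone.

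Write $\partial_j=\partial/\partial b_j$. Put $\psi_j=q_j^{-1}\partial_j\ell$, and $\gamma_{ij}=q_j^{-1}\partial_jq_i$ for $i\ne j$. Near $b_j$, the function $\psi_j+\frac12\hat\alpha_j(u-b_j)^{-1/2}$ is holomorphic in $\sqrt{u-b_j}$ and $b$. Near any other $b_k$, $\psi_j$ itself is holomorphic in $\sqrt{u-b_k}$ and $b$. So for $i\ne j$, the function $\partial_i\psi_j$ is bounded near every branch point except $b_i$. The identity $\partial_i(q_j\psi_j)=\partial_j(q_i\psi_i)$ shows that $\partial_i\psi_j-\gamma_{ij}\psi_i$ is bounded near $b_i$ as well. By Lemma~\ref{liouville}, it vanishes. Thus, for distinct $i,j,k$,
\begin{equation}\label{DE}
\partial_j\ell=q_j\psi_j,\qquad\partial_jq_i=\gamma_{ij}q_j,\qquad
\partial_i\psi_j=\gamma_{ij}\psi_i,\qquad\partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}.
\end{equation}
The last equation comes from comparing the singular parts of $\partial_k\partial_i\psi_j$ and $\partial_i\partial_k\psi_j$ at $b_i$.

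All these functions are unchanged when $u$ and the $b_j$ are translated together. Multiplying $u$ and the $b_j$ by $\lambda$ adds $(0,\log\lambda)$ to $\ell$, so $\psi_j$ and $\gamma_{ij}$ are homogeneous, of degrees $-\frac12$ and $-1$. Translation invariance determines $\partial_u\ell$ and $\partial_iq_i$ from~(\ref{DE}). Together with Euler's identity, it gives two independent linear equations for $\partial_u\psi_j,\partial_j\psi_j$, and two for $\partial_i\gamma_{ij},\partial_j\gamma_{ij}$. Hence the finitely generated field $\C(u,b,\ell,q,\psi,\gamma)$ is closed under all the derivatives, and $\ell$ is D-algebraic.

By~(\ref{xi}), each $w_{i,k}$ is D-algebraic in $(u,b,\kappa)$. So the coefficients of its expansion in $u^{-1/6}$ are D-algebraic in $(b,\kappa)$. By reversion of series, so are $\theta$ and the Laurent coefficients of each $L_i$ at its poles. These determine the $P_i$, $\beta$ and the $m_{i,a}$ rationally. Also $s$ is D-algebraic by~(\ref{saddle}), since $w_3^-$ is a continuation of $w_3^+$. Inverting the change of coordinates proves the result near our point. Our point lies in the domain of convergence, which is connected.
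\done

\section{Edge Weights}\label{edges}

We now come to the key step. Let $v=(v_1,\ldots,v_6)$, let $v_k=0$ for $k>6$, and let $e=(e_{ij})$ be a symmetric $6\times6$ matrix. Consider planar maps with at least one edge, in which each half-edge carries a number from $\{1,\ldots,6\}$. An edge with numbers $i,j$ has weight $e_{ij}$. A vertex whose numbers sum to $k$ has weight $v_k$. Let $F(v,e)$ be the total weight, each map being divided by its number of automorphisms. Our aim is to show that $F$ is D-algebraic.

We shall use the language of planar matrix models (see~\cite{gms}). Take non-commuting letters $x_1,\ldots,x_6$, where $x_j$ has \emph{grade} $j$. Let $C$ be an invertible symmetric matrix, and let $V$ be a linear combination of cyclic words of bounded length. Define $\mathcal{F}(C,V)$ in the same way as $F$, with edge weights $C_{ij}$. The weight of a vertex is now the coefficient in $V$ of the cyclic word around it, multiplied by the number of rotations fixing that word. We also include the constant term of $V$ in $\mathcal{F}$. The series converges when $V$ is small. If
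\[
h_k=\sum_{l\ge1}\frac1l\sum_{j_1+\cdots+j_l=k}x_{j_1}\cdots x_{j_l},
\]
then $F(v,e)=\mathcal{F}(e,\sum v_kh_k)$. Define the \emph{action} $S$ and the function $\Phi$ by
\[
S=\tfrac12\sum_{i,j}(C^{-1})_{ij}x_ix_j-V,\qquad \Phi=\mathcal{F}(C,V)+\tfrac12\log\det C .
\]
All our actions will be close to non-degenerate quadratic forms. The cyclic derivative $\mathcal{D}_j$ sends a word to the sum of $f''f'$ over its factorisations $f'x_jf''$.

\begin{Lemma}\label{subst}
Locally, $\Phi$ depends only on $S$. It is constant along any substitution $x_j\mapsto x_j+tf$ in which the polynomial $f$ does not involve $x_j$.
\end{Lemma}
\pf
For a word $f$, let $\tau(f)$ count the maps with an unweighted root vertex carrying $f$. Put $\tau(1)=1$, and extend linearly. Changing $V$ by $dV$ changes $\Phi$ by $\tau(dV)$. Placing a root vertex in the middle of an edge shows that changing $C$ changes $\mathcal{F}$ by $-\frac12\sum d(C^{-1})_{ij}(\tau(x_ix_j)-C_{ij})$. Hence $d\Phi=-\tau(dS)$, which gives the first claim.

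Following the edge at the first letter of the root gives Tutte's equation
\[
\tau(x_if)=\sum_jC_{ij}\Bigl(\tau(f\,\mathcal{D}_jV)+\sum_{f=f'x_jf''}\tau(f')\tau(f'')\Bigr).
\]
Multiplying by $C^{-1}$, we find that $\tau(f\,\mathcal{D}_jS)=0$ when $f$ does not involve $x_j$. Along the substitution, $dS/dt=f\,\mathcal{D}_jS$.
\done

Call an action \emph{special} if it has the form
\[
\sum_{j=1}^6\frac{(x_j-\mu_j)^2}{2\lambda_j}-\sum_{k=1}^6v_kh_k,\qquad
\lambda_j=\frac{\rho^{j-3}}c,\quad\mu_{2j+1}=A\rho^{j-1},\quad\mu_{2j}=B\rho^{j-2},
\]
where $c,\rho\ne0$ and $v,A,B$ are small. There are ten parameters.

\begin{Lemma}\label{special}
On special actions, $\Phi$ is a D-algebraic function of the ten parameters.
\end{Lemma}
\pf
Take the hypermap weights $s=1$ and
\[
P_1=\sum_kv_kw^k,\qquad P_2=\frac A\rho\,w+\frac{w^2}{c\rho^2},\qquad
P_3=\frac w{1-w}+Bc\rho\,w+c\rho^3w^2 .
\]
The partial derivatives of $Z$ in the ten weights that vary here are D-algebraic, by Proposition~\ref{hyperalg}. Hence so is $Z$.

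These hypermaps are maps in which dangling half-edges, or \emph{legs}, are allowed. The degree of a face is its number of corners. Expanding the face weights, we may mark any faces of degree one and two, with weights $Bc\rho$ and $c\rho^3$. As the vertex degrees are bounded, Euler's formula leaves only finitely many maps in which every face is marked. We discard these.

In any other map, each vertex has a corner in an unmarked face. (Otherwise the faces at that vertex would be closed under adjacency.) The marked faces form paths in the dual. These group the edges and legs into pieces of three kinds:
\begin{itemize}
\item $j\ge1$ parallel edges separated by marked faces, of total weight $\lambda_j$;
\item $j\ge0$ nested loops around a leg, with the enclosed faces marked, of total weight $\mu_{2j+1}$;
\item $j\ge1$ nested loops, with the enclosed faces marked, of total weight $\mu_{2j}$.
\end{itemize}
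A piece of the first kind acts as one edge with $x_j$ at both ends. The others occupy $2j+1$ or $2j$ consecutive places at a vertex, and act as a constant in place of $x_{2j+1}$ or $x_{2j}$. This grouping is reversible. So $Z$ differs by a rational function from $\mathcal{F}(\operatorname{diag}(\lambda),\sum v_kh_k(x+\mu))$. By Lemma~\ref{subst}, the latter equals $\Phi-\frac12\sum\log\lambda_j$.
\done

\begin{Proposition}\label{key}
The function $F(v,e)$ is D-algebraic.
\end{Proposition}
\textbf{Sketch of Proof}
Completing the square removes $x_4,x_5,x_6$, and leaves an action in a space of dimension $17$, apart from its constant term. Seven substitutions act on this space without changing $\Phi$. We check that the ten special parameters supply the remaining directions.

\medskip\noindent
\textbf{Full Proof}
A word of grade at most $6$ contains at most one of the letters $x_4,x_5,x_6$, and the rest of such a word has grade at most $2$. So both the action for $F(v,e)$ and a special action have the form
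\[
S=\tfrac12\sum_{i,j\ge4}K_{ij}x_ix_j+\sum_{j\ge4}x_jg_j+S' ,
\]
where $S'$ and the $g_j$ involve only $x=x_1$, $y=x_2$ and $z=x_3$. Each $g_j$ is a multiple of $z$ plus terms of grade at most $2$. We take $e$ generic, so that $e$ and $K$ are invertible, and we take $v$ small. Completing the square is a composition of substitutions as in Lemma~\ref{subst}. It gives
\[
\Phi(S)=\Phi(S^\flat)-\tfrac12\log\det K,\qquad
S^\flat=S'-\tfrac12\sum_{i,j\ge4}(K^{-1})_{ij}g_ig_j .
\]

From now on we set $x_4=x_5=x_6=0$ in $h_k$. Then $S^\flat$ lies in the space $\mathcal{A}$ spanned by $z^2$, $h_6$ and the cyclic words in $x,y,z$ of grade at most $5$. The non-degenerate quadratic forms make up a connected subset of $\mathcal{A}$, and $d\Phi$ is holomorphic near this subset. It therefore suffices to show that $\Phi$ is D-algebraic on one open subset of this neighbourhood in $\mathcal{A}$.

The substitutions
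\[
x\mapsto x+t_1,\qquad y\mapsto y+t_2+t_3x,\qquad z\mapsto z+t_4+t_5x+t_6y+t_7x^2
\]
change an action only in grades below $6$. So they preserve $\mathcal{A}$, and for small $t$ they preserve $\Phi$. For a special action, up to a constant,
\begin{align*}
S^\flat={}&\frac c2(z^2+\rho y^2+\rho^2x^2)-c(Az+By+A\rho x)-\sum_kv_kh_k\\
&-BU_4-A\rho U_5-\frac{\rho}{2c}U_4^2-\frac{\rho^2}{2c}U_5^2,
\end{align*}
where $U_4=v_4+v_5x+v_6(y+x^2)$ and $U_5=v_5+v_6x$. Applying the substitutions to this gives a rational map from $10+7$ parameters to $\mathcal{A}$ modulo constants. We claim that its Jacobian at $t=0$ is not identically zero.

This is an algebraic statement, so we may check it at $v_6=1$ and $v_1=\cdots=v_5=A=B=\rho=0$, where $S^\flat=\frac c2z^2-h_6$. Let $W_k$ be the sum of all words in $x,y,z$ of grade $k$, and let $R=W_3-cz$. The cyclic derivatives of $S^\flat$ are $-W_5$, $-W_4$ and $-R$. Up to non-zero factors, the derivatives with respect to $t_1,\ldots,t_7$ and to $c,v_k,A,B,\rho$ are
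\[
W_5,\ W_4,\ xW_4,\ R,\ xR,\ yR,\ x^2R;\qquad
z^2,\ h_k,\ z,\ (c+1)y+x^2,\ c^2y^2-(y+x^2)^2 .
\]
These are homogeneous, so we examine each grade separately.

In grade $6$ we have $z^2$ and $h_6$, and in grade $1$ we have $h_1=x$. In grade $2$, the vectors $h_2=y+\frac12x^2$ and $(c+1)y+x^2$ are independent if $c\ne1$. In grade $3$, the vectors $z$, $h_3=z+xy+\frac13x^3$ and $R=(1-c)z+2xy+x^3$ are independent. In grades $4$ and $5$ the coefficients of the cyclic words are as follows.
\[
\begin{array}{c|cccc}
 & xz & y^2 & x^2y & x^4\\\hline
xR & 1-c & 0 & 2 & 1\\
c^2y^2-(y+x^2)^2 & 0 & c^2-1 & -2 & -1\\
h_4 & 1 & 1/2 & 1 & 1/4\\
W_4 & 2 & 1 & 3 & 1
\end{array}
\]
\[
\begin{array}{c|ccccc}
 & yz & x^2z & xy^2 & x^3y & x^5\\\hline
yR & 1-c & 0 & 2 & 1 & 0\\
x^2R & 0 & 1-c & 0 & 2 & 1\\
h_5 & 1 & 1 & 1 & 1 & 1/5\\
W_5 & 2 & 3 & 3 & 4 & 1\\
xW_4 & 0 & 2 & 1 & 3 & 1
\end{array}
\]
The determinants are $(1-c)(c^2-1)/4$ and $c/5$. So the $17$ vectors form a basis whenever $c\notin\{0,1,-1\}$, and the claim follows.

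Hence the Jacobian is non-zero at some genuine special action, with $\rho\ne0$ and $v,A,B$ small. Every nearby element of $\mathcal{A}$ is obtained from some special $S^\flat$ by a small substitution and the addition of a constant. The parameters and the constant are given by the inverse of a rational map. By Lemmas~\ref{subst} and~\ref{special}, $\Phi$ is D-algebraic there.
\done

Potentials of grade $6$ in letters of grades $1,2,3$ also occur in the noncommutative del Pezzo surfaces of type $E_8$ of~\cite{eg}, which suggested this parameter count. For maximum degree seven the corresponding space has dimension $25$, against $11+7$ available parameters, so the argument stops at six.

\section{Graphs}\label{graphs}

We shall now descend from maps to $3$-connected maps, and then build graphs from these. This is also the route of~\cite{nrr}. The decompositions are the classical ones of~\cite{tut} for maps and of~\cite{wal,bgw} for graphs, with the degrees of the roots recorded.

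Write $e(a,b)=\sum e_{ij}a^ib^j$. Let $\langle\cdot\rangle_a$ be the linear map sending $a^k$ to $v_k$, with $v_0=0$. The weight of a map in $F$ is found by giving each vertex a variable, multiplying $e$ over the edges, and applying $\langle\cdot\rangle$ at each vertex. In rooted objects we leave the variables of the root vertices, or \emph{poles}, unevaluated.

\begin{Theorem}\label{main}
The series $G_6$ is D-algebraic. So are the corresponding series for connected, $2$-connected and $3$-connected planar graphs.
\end{Theorem}
\pf
All the series below converge when the vertex weights are small, and we call one D-algebraic if its relevant coefficients in $a$ and $b$ are.

\emph{Non-separable maps.}
Let $X(a)$ count maps rooted at a corner, including the single vertex. Let $M[e](a,b)$ count rooted non-separable maps with at least two edges, with the root edge deleted and its ends as poles. An inner vertex of such a network meets at least two edges. So $M[e]$ modulo $(a^6,b^6)$ depends only on $e$ modulo $(a^6,b^6)$. We truncate all network series in this way.

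Let $\partial_fF$ be the derivative of $F$ when $e$ moves in the direction of a symmetric polynomial $f$ divisible by $ab$. A rooted map consists of the block of its root edge, with a map inserted in each corner. Hence, with $\hat e=e\,X(a)X(b)$,
\[
2\,\partial_fF=\bigl\langle f\,X(a)X(b)\,(1+M[\hat e])\bigr\rangle_{a,b}+\bigl\langle f(a,a)X(a)^2\bigr\rangle_a .
\]
The last term covers the case where the root edge is a loop. If $f=(g(a)+g(b))\,e$ for a polynomial $g$, then we also have $\partial_fF=\langle g(a)(X(a)-1)\rangle_a$.

When $v_6\ne0$, the pairing $\langle gh\rangle_a$ is non-degenerate on $\C[a]/(a^7)$. So the second identity expresses $X$ modulo $a^7$ rationally in $v$, $e$ and the derivatives of $F$. The first then does the same for $M[\hat e]$. Since $X=1+O(e)$, the map $e\mapsto\hat e$, taken modulo $(a^7,b^7)$, is invertible near $0$. By Proposition~\ref{key}, $M[e]$ is D-algebraic in $(v,e)$.

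\emph{$3$-connected maps.}
Put $(N*N')(a,b)=\langle N(a,t)N'(t,b)\rangle_t$. Let $\Sigma[N]$ be the solution of $\Sigma=(N-\Sigma)*N$, which counts series compositions and is rational in $(v,N)$. Let $H[N]$ count rooted $3$-connected maps with the root edge deleted and weight $N$ on the other edges. A network counted by $M$ is a non-empty sequence of networks in parallel. Each of these is an edge, a series composition, or a $3$-connected map with networks in place of its edges. Thus
\[
\frac M{1+M}=e+\Sigma[M]+H[M].
\]
The map $e\mapsto M[e]$ is invertible near $0$, so $H[N]$ is D-algebraic in $(v,N)$.

\emph{$2$-connected graphs.}
By Whitney's theorem, a $3$-connected planar graph has exactly two embeddings. So the exponential generating function $N$ of simple planar networks satisfies
\[
1+N=(1+ab)\exp\bigl(\Sigma[N]+\tfrac12H[N]\bigr).
\]
Both $\Sigma$ and $H$ vanish at $v=0$. By the implicit function theorem, $N$ is D-algebraic in $v$. Let $B(a)$ count blocks, including the single edge, with one unlabelled pole. Marking an edge at the pole gives
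\[
aB'(a)=\bigl\langle ab\exp\bigl(\Sigma[N]+\tfrac12H[N]\bigr)\bigr\rangle_b\pmod{a^7}.
\]
The coefficients of $B$ are the partial derivatives of the series of unrooted blocks, so that series is D-algebraic. The same argument, with $\langle\frac12ab\,H[ab]\rangle_b$ on the right, deals with $3$-connected graphs.

\emph{All graphs.}
Let $\Gamma(a)$ count connected planar graphs with one unlabelled pole, where any other vertex of degree $k\le6$ has weight $z_k$. The block decomposition gives
\[
\Gamma(a)=\exp B(a),\qquad\text{where }v_k=\sum_{j=0}^{6-k}z_{k+j}\,[a^j]\Gamma .
\]
By the implicit function theorem at $z=0$, $\Gamma$ modulo $a^7$ is D-algebraic in $z$. The series of connected graphs is $\log G_6$, and $\partial\log G_6/\partial z_k=[a^k]\Gamma$. So both $\log G_6$ and $G_6$ are D-algebraic.
\done

\begin{Corollary}\label{poly}
Given $d_1,\ldots,d_n\le6$, the number of planar graphs on $\{1,\ldots,n\}$ with these degrees can be computed in time $n^{O(1)}$. The same holds for connected, $2$-connected and $3$-connected planar graphs. For $D\le6$, so can $|\mathcal{P}(n,d,D)|$ and the probabilities that $P_{n,d,D}$ is connected or has a given component.
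\end{Corollary}
\pf
Apply Lemma~\ref{alg}. If the degree $k$ occurs $n_k$ times, the required number is $\prod n_k!$ times the coefficient of $\prod z_k^{n_k}$. For $\mathcal{P}(n,d,D)$, put $z_k=x$ for $d\le k\le D$ and $z_k=0$ otherwise. Forbidding a possible component with $h$ vertices and $\alpha$ automorphisms multiplies the series by $\exp(-x^h/\alpha)$.
\done

\section{Obstructions}\label{obs}

We finish by showing that Theorem~\ref{main} cannot be strengthened in two natural ways. Recall that a series is \emph{D-finite} if its derivatives span a finite-dimensional space over the rational functions. The first result rests on the known description of triangulations with degrees $3$ and $6$ (see~\cite{gm,thu}).

\begin{Theorem}\label{notfinite}
If $D\ge6$, then neither $G_D$ nor $\log G_D$ is D-finite.
\end{Theorem}
\pf
A planar graph with four vertices of degree $3$ and all others of degree $6$ has $3n-6$ edges, so it is a triangulation. Its double cover branched at the four vertices is a $6$-regular triangulation of the torus. Hence the graph is the quotient of the triangular lattice $\mathcal{L}$ by the maps $w\mapsto\pm w+2\lambda$, with $\lambda$ in a sublattice $\mathcal{L}'$. If $\mathcal{L}'$ has index $m$, there are $2m+2$ vertices.

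Sublattices correspond bijectively to these quotients, equipped with an orientation and a half-edge at a vertex of degree $3$. There are $\sigma(m)=\sum_{k\mid m}k$ sublattices of index $m$. A quotient has no loops, and for $m\ge2$ it has multiple edges exactly when $\mathcal{L}'$ contains a unit vector. This excludes three sublattices. So the terms of $G_D$, or of $\log G_D$, of the form $z_3^4z_6^j$ sum to
\[
\frac{z_3^4}{24}\Bigl(1+\sum_{m\ge2}(\sigma(m)-3)z_6^{2m-2}\Bigr).
\]
The series in brackets has the unit circle as a natural boundary, so it is not D-finite. But D-finiteness is preserved by differentiation and by setting variables to zero~\cite{lip}.
\done

For large $D$, we shall use degree counts to force a rigid family of graphs whose sizes are very sparse. We need two lemmas.

\begin{Lemma}\label{face}
Let $f$ be a D-algebraic power series. Suppose that a linear form $\lambda$ satisfies $\lambda(\mathbf{n})\ge c$ for every exponent $\mathbf{n}$ of $f$. Then the sum $f^*$ of the terms with $\lambda(\mathbf{n})=c$ is D-algebraic.
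\end{Lemma}
\pf
We may use the operators $z_k\,\partial/\partial z_k$ in place of ordinary derivatives. Suppose that the resulting derivatives of $f$ have transcendence degree $r$. Then any $r+2$ of them satisfy a non-zero homogeneous polynomial relation, of degree $m$, say. Taking the terms with $\lambda=mc$ gives the same relation for $f^*$.
\done

A \emph{marking} of a planar triangulation gives each half-edge one of the symbols $\up,\dn,\lv$. The two halves of an edge must be $\up,\dn$ or $\lv,\lv$. The cyclic pattern at each vertex must be
\[
\dn^5,\qquad \lv\,\up^a\,\lv\,\dn^3\qquad\text{or}\qquad\lv\,\up^a\,\lv\,\up^a,\qquad\text{where }a\in\{1,2\}.
\]

\begin{Lemma}\label{marking}
A marked triangulation on $n$ vertices exists if and only if $n=15\cdot2^j-8$ for some $j\ge0$.
\end{Lemma}
\pf
Surround a vertex by concentric cycles of lengths $5,10,\ldots,5\cdot2^j$, and join it to the first cycle. Join each vertex of a cycle to three consecutive vertices of the next, with adjacent vertices sharing one neighbour. Gluing this disc to its mirror image gives a triangulation with $15\cdot2^j-8$ vertices. Mark the cycles with $\lv$, and use $\up$ for the half-edges pointing towards the centre of their disc.

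Conversely, take any marking. The $\lv$-edges form disjoint cycles covering all vertices except those with pattern $\dn^5$. Every corner is $\up\up$, $\dn\dn$, $\lv\up$ or $\lv\dn$, so every face has exactly one $\lv$-edge. Gluing the faces along their other edges therefore gives closed strips. The $\up$ ends in a strip run along one side of a cycle. The $\dn$ ends either meet at one vertex or run along one side of another cycle, of length $l$, say. Counting the $\dn\dn$ corners, the first cycle has length $5$ or $2l$ respectively.

So the sphere is a chain of annuli between two discs. Starting from one disc, the lengths double until we reach a cycle with $\up$ on both sides. They then halve until they return to $5$. This gives the stated number of vertices.
\done

\begin{Theorem}\label{notalg}
There is a constant $D_0$ such that $G_D$ is not D-algebraic for any $D\ge D_0$.
\end{Theorem}
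\textbf{Sketch of Proof}
To \emph{stack} a face of a triangulation is to insert a vertex of degree $3$ in it. Stacking all faces doubles all degrees, so a vertex of odd degree must lie on an unstacked face. If there are as few unstacked faces as possible, the odd vertices are tied together in triangles. Repeating this, we make the binary digits of the degrees enforce a marking.

\medskip\noindent
\textbf{Full Proof}
For each $j$, take the marked triangulation constructed above. Its degrees lie between $4$ and $7$. So we can give its vertices \emph{names} from a fixed finite set, with different names at distance one or two. The \emph{type} of a face consists of its three names and the symbols on its six half-edges. The type of a vertex consists of its name and the set of types of its faces. Only finitely many types occur.

A \emph{colour} is a pair $(\phi,\nu)$, where $\phi$ is a face type containing the name $\nu$. It belongs to $\phi$, and to each vertex type with name $\nu$ which includes $\phi$. Thus a face type has three colours, and a vertex type has as many colours as its degree. Number the colours $1,\ldots,K$, and let $J=2K+2$.

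A \emph{kind} of vertex has a birth time $t\le J$, an initial degree $d_t$, and bits $\epsilon_i$ for $t\le i<J$. We put $d_{i+1}=2d_i-\epsilon_i$. We use the following kinds, in which all bits not mentioned are $0$.
\begin{itemize}
\item For each vertex type: $t=0$, $d_0$ is its degree, and $\epsilon_{2k+1}=1$ for each of its colours $k$.
\item For each face type: $t=1$, $d_1=3$, and $\epsilon_{2k+1}=1$ for each of its colours $k$.
\item For each $t\ge2$: $d_t=3$. If $t$ is odd, then $\epsilon_t$ may be either $0$ or $1$.
\end{itemize}
The final degree $d_J$ determines the kind, since we can halve and round up until we reach degree $3$ or time $0$. Let $D_0$ be the largest final degree, and suppose that $G_D$ is D-algebraic for some $D\ge D_0$.

By setting variables to zero and subtracting, we may restrict $G_D$ to the graphs in which every degree is a final degree and some vertex has birth time $0$. By Lemma~\ref{face} and the bound $3n-6$ on the number of edges, we may restrict it further to triangulations. Call such a triangulation $\Theta_J$.

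Suppose inductively that, in every remaining graph, the vertices born by time $i+1$ induce a triangulation $\Theta_{i+1}$ with degrees $d_{i+1}$. This is not $K_4$, so its vertices of degree $3$ are pairwise non-adjacent. They are the vertices born at time $i+1$. Thus $\Theta_{i+1}$ comes from a triangulation $\Theta_i$ by stacking some faces. A vertex of $\Theta_i$ lying on $u$ unstacked faces has $d_{i+1}=2\deg_{\Theta_i}-u$, so $u\ge\epsilon_i$. Summing over the vertices gives
\[
3\bigl(2|\Theta_i|-4-(|\Theta_{i+1}|-|\Theta_i|)\bigr)\ge\sum_{w\in\Theta_i}\epsilon_i(w).
\]
This is an affine inequality in the numbers of vertices of each final degree. By Lemma~\ref{face}, we may restrict to the case of equality. Then $u=\epsilon_i$ at every vertex, and $\Theta_i$ has degrees $d_i$. After $J$ steps we are left with a D-algebraic series $f$.

We claim that $\Theta_0$ has a marking, for every graph counted by $f$. At even times all faces are stacked. In particular, each face of $\Theta_0$ contains a vertex born at time $1$, and so receives a type. At time $i=2k+1$, each face of $\Theta_i$ has exactly one vertex born at time $i$. The unstacked faces are disjoint and cover exactly the vertices with $\epsilon_i=1$. Their older edges therefore form a perfect matching, within $\Theta_1$, of the vertices with colour $k$.

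Vertices born at time $1$ are non-adjacent. So each colour is held by at most as many faces of $\Theta_0$ as vertices of $\Theta_0$. Summed over the colours, both counts equal the number of corners of $\Theta_0$. Hence every matching pairs faces with incident vertices. It follows that each face sees the three names in its type, and that each vertex sees exactly the face types in its type, once each. In the original triangulations, the neighbours of a vertex have distinct names. So these faces fit around the vertex in the original cyclic order, up to reflection, and agree on the symbols of their common edges. This proves the claim.

Conversely, each of the original triangulations occurs as $\Theta_0$. At time $2k+1$ we simply leave unstacked one face on each edge of the natural matching for colour $k$. These faces are disjoint, since two edges of a matching never lie on one triangle.

Now put $x$ for the variables with birth time $0$, and $1$ for the others. Since $|\Theta_J|\le3^J|\Theta_0|$, this is a well-defined homomorphism on the algebra generated by $f$ under the operators $z_k\,\partial/\partial z_k$. So the image of $f$ is D-algebraic. By Lemma~\ref{marking}, multiplying it by $x^8$ gives
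\[
g(x)=\sum_{j\ge0}c_jx^{n_j},\qquad n_j=15\cdot2^j,\quad c_j>0 .
\]

It remains to give the usual gap argument (compare~\cite{lr}). With $\vartheta=x\,d/dx$, there is a non-zero homogeneous polynomial $E$, of degree $m$, say, with $E(g,\vartheta g,\ldots,\vartheta^rg)=0$. Replace each monomial $\prod_i\vartheta^{k_i}g$ of $E$ by $\sum_{\pi\in S_m}\prod_iy_{\pi(i)}^{k_i}$. This gives a non-zero polynomial $\tilde E(y_1,\ldots,y_m)$. A sum of $m$ distinct powers of two is not a sum of $m$ powers of two in any other way. So for distinct $j_1,\ldots,j_m$, the coefficient of $x^{n_{j_1}+\cdots+n_{j_m}}$ in our relation is $c_{j_1}\cdots c_{j_m}\tilde E(n_{j_1},\ldots,n_{j_m})$. Hence $\tilde E$ vanishes at all these points. This forces $\tilde E=0$, which is a contradiction.
\done

\end{document}
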